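\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{On rainbow independent sets in graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(k,n)$ be the smallest number of independent sets of size $n$ that forces a rainbow independent set of size $n$ in every graph of maximum degree at most $k$. Aharoni, Briggs, Kim and Kim conjectured that $f(k,n) = \lceil \frac{k+1}{2} \rceil (n-1) + 1$. We disprove this conjecture, and show that $f(k,n) = kn - \Theta(n + k\sqrt{n})$ for all $k \ge 16$ and $n \ge 2$. When $n$ and $k/\sqrt{n}$ both grow, we show that $f(k,n) = kn - (2+o(1))k\sqrt{n}$.
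\end{abstract}

\section{Introduction}

We study the problem of choosing an independent set in a graph $G$, when its vertices must come from different members of a given list. The list consists of independent sets $I_1, \ldots, I_N$ of $G$, each of size $n$, and the same set may be listed several times. We call the indices $1, \ldots, N$ {\em colors}, and say that a vertex $v$ {\em has color} $j$ if $v \in I_j$. A set of vertices is {\em rainbow} if each of its vertices can be assigned one of its colors, with no color used twice. The goal is to find a rainbow independent set of size $n$. For line graphs this is the problem of finding a rainbow matching. A theorem of Drisko~\cite{Drisko}, in the form given in~\cite{AB}, says that $2n-1$ colors suffice if $G$ is the line graph of a bipartite graph.

In general graphs no number of colors suffices, as one sees by listing the parts of a complete multipartite graph. A bound on the degrees removes this obstruction. A {\em $(k,n)$-instance} is a graph of maximum degree at most $k$, together with a list of independent sets of size $n$. It is {\em negative} if it has no rainbow independent set of size $n$. Let $f(k,n)$ be the smallest $N$ for which no $(k,n)$-instance with $N$ colors is negative.

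The standard negative example is a power of a cycle. Let $t = \lceil \frac{k+1}{2} \rceil$, place $tn$ vertices on a cycle, and join every two vertices at distance less than $t$. The degrees are at most $2t - 2 \le k$. There are exactly $t$ independent sets of size $n$, and they are disjoint. If each of them is listed $n-1$ times, then none of them is rainbow. Aharoni, Briggs, Kim and Kim conjectured that this example is optimal.

\begin{conjecture}[\cite{ABKK}, see also~\cite{KL}]
\label{conj:ABKK}
For all $k, n \ge 1$, $f(k,n) = \lceil \frac{k+1}{2} \rceil (n-1) + 1$.
\end{conjecture}

They proved the conjecture for $k \le 2$ and for $n \le 3$. In general they showed that $f(k,n) \le k(n-1) + 1$, which leaves a gap of a factor of about~2. We close this gap. It is the upper bound that turns out to be asymptotically correct, and we also determine the second order term.

\begin{theorem}
\label{thm:main}
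The function $f(k,n)$ satisfies the following estimates.
\begin{enumerate}
    \item For all $k \ge 16$ and $n \ge 2$, $f(k,n) = kn - \Theta(n + k\sqrt{n})$.
    \item If $n \to \infty$ and $k/\sqrt{n} \to \infty$, then $f(k,n) = kn - (2 + o(1))k\sqrt{n}$.
\end{enumerate}
\end{theorem}

The constants in the first part are absolute. Hence Conjecture~\ref{conj:ABKK} fails whenever both $k$ and $n$ exceed some absolute constant. For a concrete case, the conjectured value of $f(200,100)$ is $10000$, whereas we construct a negative instance with $10944$ colors.

Our upper bounds are related to an argument by which Feige~\cite{Feige} shows that maximin share allocations exist when there are few items. There, every agent proposes a partition of the items. If all parts of some partition are {\em popular}, in the sense that enough agents propose them, then these parts can be handed to distinct agents. So in a negative instance every agent can be charged to an unpopular part, and counting unpopular parts bounds the number of agents. The negative examples of~\cite{Feige} have the matching structure: each agent has a small private piece, and shares the rest of her partition with everyone else.

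Our proofs have a similar structure, with colors in place of agents, and Section~\ref{sec:linear} borrows this use of popularity. There are two main differences. For the upper bounds, we charge colors to sets of vertices that are jointly unpopular, and we choose these sets so that none of their vertices can be exchanged for a better one. For the negative examples, we force every large independent set to contain a whole private piece, using one small subgraph that is shared by all the pieces. Both sides lead to the same tradeoff. Private pieces of size $s$ lose about $kn/s$ colors, and keeping such pieces in place loses about $ks$ colors. The sum of the two losses is at least $2k\sqrt{n}$.

\subsection{Related work}

Table~\ref{tab:bounds} compares our results with the best earlier bounds that we are aware of.

\begin{table}[hbt!]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||l|l|}
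\hline
 & lower bound & upper bound \\
\hline\hline
$k \le 2$ or $n \le 3$ & $\lceil \frac{k+1}{2} \rceil (n-1) + 1$ \; \cite{ABKK} & $\lceil \frac{k+1}{2} \rceil (n-1) + 1$ \; \cite{ABKK} \\
\hline
claw-free graphs & $\lceil \frac{k+1}{2} \rceil (n-1) + 1$ \; \cite{ABKK} & $\lfloor (\frac{k}{2} + 1)(n-1) \rfloor + 1$ \; \cite{KL} \\
\hline
all graphs & $\lceil \frac{k+1}{2} \rceil (n-1) + 1$ \; \cite{ABKK} & $k(n-1) + 1$ \; \cite{ABKK} \\
\hline
this paper ($k \ge 16$) & $kn - O(n + k\sqrt{n})$ & $kn - \Omega(n + k\sqrt{n})$ \\
\hline
\end{tabular}
\caption{The number of colors that forces a rainbow independent set of size $n$, when degrees are at most $k$.}
\label{tab:bounds}
\end{table}

Kim and Lew~\cite{KL} approached Conjecture~\ref{conj:ABKK} through the simplicial complex of those vertex sets that contain no independent set of size $n$. By a theorem of Kalai and Meshulam~\cite{KM}, if this complex is $d$-collapsible then $d+1$ colors suffice. Kim and Lew proved that the complex is always $k(n-1)$-collapsible. They also showed that the collapsibility analog of the conjecture fails for $k = 3$, which does not decide the conjecture itself. Our negative examples imply that their bound of $k(n-1)$ is asymptotically tight, and that their bound for claw-free graphs does not extend to all graphs. Other classes of graphs are treated in~\cite{ABKK, KKK}. For the analogous problem on matchings in uniform hypergraphs, see~\cite{PSZ}.

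Besides the popularity argument of~\cite{Feige}, we borrow the following ideas. The bound $k(n-1)+1$ of~\cite{ABKK} rests on a proper coloring of the graph, and Section~\ref{sec:linear} refines that approach. Counting vertices that have two neighbors in a fixed independent set is used in~\cite{KL}. The cliques of private neighbors in Section~\ref{sec:root} are those in Fajtlowicz's bound on the independence number~\cite{Fajtlowicz}. Covering a graph by $n$ cliques, so that independent sets of size $n$ encode consistent choices, is a standard device in hardness reductions and in the study of independent transversals (see for example~\cite{ST}).

\subsection{Notation and preliminaries}

We write $[t] = \{1, \ldots, t\}$. For a set $S$ and a vertex $v$, we write $S + v$ for $S \cup \{v\}$ and $S - v$ for $S \setminus \{v\}$. The word {\em independent} always refers to the graph. For a set $S$ of vertices, $c(S)$ is the set of colors $j$ for which $I_j$ intersects $S$. By Hall's theorem, $S$ is rainbow if and only if $|c(S')| \ge |S'|$ for all $S' \subseteq S$.

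The rainbow sets form a matroid~\cite{EF}. The {\em rank} $\rho(S)$ is the size of a largest rainbow subset of $S$. A {\em circuit} is a minimal set that is not rainbow. A set $S$ {\em spans} a vertex $w$ if $\rho(S + w) = \rho(S)$. We use three basic properties of matroids. A vertex spanned by a subset of $S$ is spanned by $S$. The set of all vertices spanned by $S$ has rank $\rho(S)$. If $C$ is a circuit and $u \in C$, then $C - u$ spans $u$.

A vertex is {\em popular} if it has at least $n$ colors. The next lemma says that circuits are jointly unpopular, and that popular vertices are never an obstacle.

\begin{lemma}
\label{lem:popular}
Every circuit $C$ satisfies $|c(C)| = |C| - 1$. If $|S| \le n$, and the vertices of $S$ that are not popular form a rainbow set, then $S$ is rainbow.
\end{lemma}

\begin{proof}
The proper subsets of $C$ are rainbow. Hence $|c(C)| \ge |C| - 1$, and the subset of $C$ that violates Hall's condition is $C$ itself. For the second statement, assign colors to the popular vertices last. Whenever such a vertex is reached, at most $n-1$ colors are in use.
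\end{proof}

We also use Brooks' theorem~\cite{Brooks}: for $k \ge 3$, a graph with maximum degree at most $k$ and no clique of size $k+1$ can be partitioned into $k$ independent sets.

\section{Proofs for the main theorem}

Section~\ref{sec:negative} gives the lower bounds on $f(k,n)$. Section~\ref{sec:blocks} describes the structure of an arbitrary negative instance, and Sections~\ref{sec:root} and~\ref{sec:linear} derive two upper bounds from this structure.

\subsection{Negative examples}
\label{sec:negative}

\begin{theorem}
\label{thm:negative}
For all $k, n \ge 1$, $f(k,n) \ge kn - O(n + k\sqrt{n})$. If $n \to \infty$ and $k/\sqrt{n} \to \infty$, then $f(k,n) \ge kn - (2 + o(1))k\sqrt{n}$.
\end{theorem}

Our graph is covered by $n$ cliques. Most of them have size close to $k$, and these are grouped into {\em gadgets}. The remaining cliques form a {\em selector}. Any independent choice of one vertex from each clique of the selector singles out a gadget, and leaves at most one way of choosing vertices in that gadget. The other gadgets are not constrained at all. This is why the selector need not have many more cliques than a single gadget.

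\begin{lemma}
\label{lem:construction}
Let $g, s, q, x, y, a$ be positive integers with $q \le yx^2$, and let
$$h = \left\lceil \frac{s(q+1)}{a} \right\rceil + 2(x-1)\left\lceil \frac{sx}{a} \right\rceil.$$
If $k \ge \max\{q + y + 3, \; a + 6gy\}$ and $g \le n - h \le gs$, then there is a negative $(k,n)$-instance with $q(n - h - g)$ colors.
\end{lemma}

\begin{proof}
{\em The gadgets.} Choose integers $s_1, \ldots, s_g \in [s]$ with sum $n - h$. A {\em label} is a triple $\ell = (\ell_0, \ell_1, \ell_2) \in [y] \times [x] \times [x]$. Fix a set $\Lambda$ of $q$ labels. For $\gamma \in [g]$, gadget $\gamma$ consists of $s_\gamma$ disjoint cliques of size $q+1$. Each of these cliques has one vertex for every label in $\Lambda$, and one unlabeled {\em default} vertex. Let $C(\gamma, \ell)$ be the set of vertices of gadget $\gamma$ that have label $\ell$. This set has $s_\gamma$ vertices if $\ell \in \Lambda$, and is empty otherwise.

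\medskip\noindent
{\em The selector.} An {\em option} is a pair $(\gamma, \ell)$ of a gadget and an arbitrary label. The selector is a sequence of $h$ {\em layers}, divided into consecutive {\em stages}. Each stage has a partition of the options into {\em cells}, and each layer of the stage has one new vertex for every cell. We call these vertices {\em nodes}, and say that a node contains the options of its cell. Each cell also has a {\em target}, which is a set of gadget vertices. The stages, in order, are $0, (1,1), \ldots, (1,x-1), (2,1), \ldots, (2,x-1)$.

\begin{itemize}
    \item Stage $0$ has $\lceil s(q+1)/a \rceil$ layers. For every $\gamma \in [g]$ and $z \in [y]$, it has the cell $\{(\gamma, \ell) : \ell_0 = z\}$. The target of this cell consists of the default vertices of gadget $\gamma$, and the vertices of gadget $\gamma$ whose label has $\ell_0 \ne z$.

    \item Stage $(i,t)$ has $\lceil sx/a \rceil$ layers. For every $\gamma \in [g]$ and $z \in [y]$, it has a {\em low} cell $\{(\gamma, \ell) : \ell_0 = z, \; \ell_i \le t\}$ and a {\em high} cell $\{(\gamma, \ell) : \ell_0 = z, \; \ell_i > t\}$. The target of the low cell consists of the vertices of gadget $\gamma$ whose label has $\ell_0 = z$ and $\ell_i = t+1$. The target of the high cell consists of those whose label has $\ell_0 = z$ and $\ell_i = t$.
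\end{itemize}

A target has at most $s(q+1)$ vertices in stage~$0$, and at most $sx$ vertices in the other stages. Hence we can split the target of every cell into parts of size at most $a$, with one (possibly empty) part for each node of that cell. Join every node to its part. In addition, join two nodes whenever they lie in the same layer or in consecutive layers, and their cells are disjoint. In particular, every layer is a clique.

\medskip\noindent
{\em Degrees.} A layer has at most $2gy$ nodes, so a node has degree at most $a + 6gy$. A gadget vertex has $q$ neighbors in its clique, and one more neighbor for every cell whose target contains it. For a default vertex there are $y$ such cells. For a labeled vertex there are $y - 1$ in stage~$0$, and at most two for each $i \in \{1,2\}$. Thus all degrees are at most $k$.

\medskip\noindent
{\em Two properties of the selector.} Let $A(\gamma, \ell)$ be the set of nodes that contain the option $(\gamma, \ell)$. It has one node in every layer, and it is independent.

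\begin{enumerate}
    \item[(i)] The gadget vertices that have a neighbor in $A(\gamma, \ell)$ are exactly the vertices of gadget $\gamma$ outside $C(\gamma, \ell)$.
    \item[(ii)] Every independent set that consists of one node from each layer equals $A(\gamma, \ell)$ for some option $(\gamma, \ell)$.
\end{enumerate}

For (i), take the union of the targets of the cells that contain $(\gamma, \ell)$. Stage~$0$ contributes all vertices of gadget $\gamma$, except for those whose label $\ell'$ has $\ell'_0 = \ell_0$. Among these remaining vertices, the stages $(i,t)$ with $t < \ell_i$ contribute those with $\ell'_i < \ell_i$, and the stages $(i,t)$ with $t \ge \ell_i$ contribute those with $\ell'_i > \ell_i$.

For (ii), note that the cells chosen in consecutive layers intersect. Therefore all chosen cells have the same $\gamma$ and $z$, and within a stage they are all equal. Moreover, the low cell of stage $(i,t)$ is disjoint from the high cell of stage $(i,t+1)$. So for each $i$ there is some $\ell_i \in [x]$ such that the cell chosen in stage $(i,t)$ is high for $t < \ell_i$ and low for $t \ge \ell_i$. All chosen cells then contain the option $(\gamma, (z, \ell_1, \ell_2))$.

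\medskip\noindent
{\em The colors.} For $\gamma \in [g]$ and $\ell \in \Lambda$, let $I(\gamma, \ell)$ consist of $A(\gamma, \ell)$, $C(\gamma, \ell)$, and the default vertices of all gadgets other than $\gamma$. It has $n$ vertices, and it is independent by (i). List it $s_\gamma - 1$ times. The total number of colors is $q\sum_\gamma (s_\gamma - 1) = q(n - h - g)$.

The graph is partitioned into $n$ cliques, so an independent set $I$ of size $n$ has a vertex in each of them. By (ii), $I$ contains some $A(\gamma, \ell)$. By (i), all vertices of $I$ in gadget $\gamma$ have label $\ell$. Thus $\ell \in \Lambda$ and $C(\gamma, \ell) \subseteq I$. The $s_\gamma$ vertices of $C(\gamma, \ell)$ have only $s_\gamma - 1$ colors between them, and so $I$ is not rainbow.
\end{proof}

For the example mentioned in the introduction, take $k = 200$, $n = 100$, and
$$g = 4, \quad s = 16, \quad q = 192, \quad x = 8, \quad y = 3, \quad a = 128.$$
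Then $h = 25 + 14 = 39$, and the number of colors is $192 \cdot 57 = 10944$.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $g \le n$ and $y$ be positive integers with $12gy \le k$. Set
$$s = \lceil n/g \rceil, \qquad q = k - y - 3, \qquad x = \lceil \sqrt{k/y} \rceil, \qquad a = k - 6gy.$$
Then $1 \le q \le yx^2$, $sg \le 2n$, $x \le 2\sqrt{k/y}$, and $k/a \le 1 + 12gy/k \le 2$. Consequently,
$$h \le 1 + \frac{sk}{a} + 2x + \frac{2sx^2}{a} \le 1 + s + \frac{24ny}{k} + 4\sqrt{k/y} + \frac{16s}{y}.$$
We have $f(k,n) \ge q(n - h - g)$. This follows from Lemma~\ref{lem:construction} if $n - h \ge g$, and is trivial otherwise. Hence $kn - f(k,n) \le (y+3)n + k(g + h)$, which gives
\begin{equation}
\label{eq:loss}
kn - f(k,n) \le k(g + s) + 28ny + \frac{16ks}{y} + 5k\sqrt{k/y}.
\end{equation}

For the first statement of the theorem there are three cases.
\begin{itemize}
    \item If $k < 24$, then $kn = O(n)$ and there is nothing to prove.
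    \item If $24 \le k \le 24\sqrt{n}$, take $y = 1$ and $g = \lfloor k/24 \rfloor$. Then $kg \le 24n$ and $ks \le 2kn/g \le 96n$. The right hand side of~(\ref{eq:loss}) is $O(n)$.
    \item If $k > 24\sqrt{n}$, take $g = \lceil \sqrt{n} \rceil$ and $y = \lfloor \frac{k}{12g} \rfloor \ge 1$. Then $s \le g \le 2\sqrt{n}$ and $k/y \le 24g$. The right hand side of~(\ref{eq:loss}) is $O(k\sqrt{n})$.
\end{itemize}

For the second statement, fix $0 < \epsilon < \frac{1}{48}$, and take $g = \lceil \sqrt{n} \rceil$ and $y = \lceil \epsilon k/\sqrt{n} \rceil$. Once $\epsilon k/\sqrt{n} \ge 1$, we have $y \le 2\epsilon k/\sqrt{n}$, and hence $12gy \le k$. The right hand side of~(\ref{eq:loss}) is then at most
$$2k\sqrt{n} + 2k + 56\epsilon k\sqrt{n} + \frac{32n}{\epsilon} + \frac{5kn^{1/4}}{\sqrt{\epsilon}} = (2 + 56\epsilon + o(1))k\sqrt{n}.$$
As $\epsilon$ can be arbitrarily small, the statement follows.
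\end{proof}

\subsection{Charging colors to unpopular sets}
\label{sec:blocks}

Fix a negative $(k,n)$-instance with $N \ge 1$ colors. Every independent set of size $n$ contains a circuit. An arbitrary circuit tells us little about the edges of the graph. We look for circuits that behave like the sets $C(\gamma, \ell)$ above, in that any attempt to replace one of their vertices is blocked by an edge.

\begin{definition}
\label{def:frozen}
Let $I$ be an independent set of size $n$. A circuit $C \subseteq I$ is {\em frozen in $I$} if for every $u \in C$, every vertex that is not spanned by $I$ has a neighbor in $I - u$.
\end{definition}

\begin{lemma}
\label{lem:blocks}
There are a partition of the colors into non-empty sets $J_1, \ldots, J_B$, and disjoint sets of vertices $W_1, \ldots, W_B$, such that the following holds for every $b \in [B]$.
\begin{enumerate}
    \item $|W_b| = |J_b| + 1$, and every proper subset of $W_b$ is rainbow using only colors of $J_b$.
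    \item $W_b$ is contained in a circuit $C_b$ that is frozen in some independent set $F_b$ of size $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the pairs $(J_b, W_b)$ one at a time, maintaining $c(W_b) \subseteq J_1 \cup \cdots \cup J_b$. Suppose that $J = J_1 \cup \cdots \cup J_{b-1}$ does not yet contain all colors. Let $U$ be the set of vertices that have no color outside $J$. It contains $W_1, \ldots, W_{b-1}$.

Call an independent set $I$ of size $n$ {\em admissible} if $I \cap U$ is rainbow. For $j \notin J$, the set $I_j$ is disjoint from $U$, so admissible sets exist. Let $F = F_b$ be an admissible set of maximum rank. As the instance is negative, $F$ contains a circuit $C = C_b$.

We check that $C$ is frozen in $F$. Let $u \in C$, let $w$ be a vertex not spanned by $F$, and let $F' = F - u + w$. As $w \notin F$, the set $F'$ has size $n$. As $C - u$ spans $u$, we have $\rho(F') = \rho(F + w) = \rho(F) + 1$. The set $F \cap U$ is rainbow and does not span $w$. Hence $(F \cap U) + w$ is rainbow, and so is its subset $F' \cap U$. By the choice of $F$, the set $F'$ cannot be independent. That is, $w$ has a neighbor in $F - u$.

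The set $C \cap U$ is rainbow, and all its colors are in $J$. Thus $|c(C) \cap J| \ge |C \cap U|$, and Lemma~\ref{lem:popular} gives
$$|c(C \setminus U) \setminus J| \le |C| - 1 - |C \cap U| < |C \setminus U|.$$
Let $W_b$ be a minimal subset of $C \setminus U$ with $|c(W_b) \setminus J| < |W_b|$, and let $J_b = c(W_b) \setminus J$. By minimality and Hall's theorem, every proper subset of $W_b$ is rainbow using only colors of $J_b$. It follows that $|J_b| = |W_b| - 1$. As $W_b$ is non-empty and disjoint from $U$, the set $J_b$ is non-empty, and $W_b$ is disjoint from $W_1, \ldots, W_{b-1}$. We repeat this step until all colors are covered.
\end{proof}

We refer to the sets $W_b$ as {\em blocks}. Their union $W$ has $N + B$ vertices. Since the sets $J_b$ are disjoint, every subset of $W$ that contains no whole block is rainbow. In particular, deleting one vertex from each block leaves a rainbow set $T$ of size $N$. As the instance is negative, every independent subset of $T$ has size at most $n-1$.

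The next lemma shows that the frozen circuits must be small when $N$ is close to $kn$.

\begin{lemma}
\label{lem:span}
Let $S_b$ be the set of vertices of $W$ that are spanned by $F_b$. Then $|S_b| \le 2(n-1)$, and
$$N - 2(n-1) \le k\left(n - \frac{|C_b|}{2}\right).$$
\end{lemma}

\begin{proof}
Delete from $S_b$ one vertex of every block that it contains. What remains is rainbow. As blocks have size at least~2, at least half of $S_b$ remains. Hence $|S_b| \le 2\rho(S_b) \le 2\rho(F_b) \le 2(n-1)$.

By Definition~\ref{def:frozen}, every vertex of $W \setminus S_b$ has a neighbor in $F_b \setminus C_b$, or has at least two neighbors in $C_b$. There are at most $k(n - |C_b|)$ vertices of the first kind, and at most $k|C_b|/2$ of the second. The inequality follows, because $|W \setminus S_b| \ge N - 2(n-1)$.
\end{proof}

\subsection{Existence of rainbow independent sets: the term $k\sqrt{n}$}
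\label{sec:root}

To obtain the right constant in front of $k\sqrt{n}$, we first find in $T$ large cliques, similar to those of our gadgets. Freezing a block requires a second edge to almost every vertex of the cliques that the block meets.

\begin{theorem}
\label{thm:root}
For all $k, n \ge 1$, $f(k,n) \le kn - 2k\sqrt{n} + 8k + 6n + 1$.
\end{theorem}

\begin{proof}
Consider a negative instance with $N \ge 1$ colors, with the notation of Section~\ref{sec:blocks}. Let $D = kn - N$. We need to show that $D \ge 2k\sqrt{n} - 8k - 6n$, so we may assume that $D \le 2k\sqrt{n}$.

Let $R$ be a largest independent subset of $T$, and recall that $|R| < n$. For $r \in R$, let $Q_r$ consist of $r$ and the vertices of $T$ whose only neighbor in $R$ is $r$. The sets $Q_r$ are disjoint. Each of them is a clique, since otherwise $r$ could be replaced in $R$ by two vertices. Let $M = \sum_{r \in R} |Q_r|$. Each of the other $N - M$ vertices of $T$ has at least two neighbors in $R$. Summing the sizes of the closed neighborhoods of the vertices of $R$ gives $M + 2(N - M) \le (k+1)n$. Equivalently,
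\begin{equation}
\label{eq:M}
M \ge kn - n - 2D.
\end{equation}

For $b \in [B]$, let $m_b$ be the total size of those cliques $Q_r$ that intersect $W_b$. Blocks are independent, so $Q_r$ intersects exactly $|Q_r|$ blocks. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:sum}
\sum_{b=1}^B m_b = \sum_{r \in R} |Q_r|^2 \ge \frac{M^2}{n}.
\end{equation}

Now fix $b$, and count the edges between $F_b$ and $W \setminus S_b$. There are at most $kn$ of them. As $C_b$ is frozen, every $w \in W \setminus S_b$ has a neighbor in $F_b$. Suppose that, in addition, $w$ lies in a clique $Q_r$ that contains a vertex $u \in W_b$. Then $w$ is adjacent both to $u$ and to a vertex of $F_b - u$. There are at least $m_b - |S_b|$ such vertices $w$. Using Lemma~\ref{lem:span},
$$kn \ge (|W| - |S_b|) + (m_b - |S_b|) \ge N + B + m_b - 4n.$$
Thus $0 \le m_b \le D + 4n - B$ for every $b$. Together with~(\ref{eq:sum}), this gives
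$$\frac{M^2}{n} \le B(D + 4n - B) \le \frac{(D + 4n)^2}{4}.$$
Taking square roots, and then using~(\ref{eq:M}) and $D \le 2k\sqrt{n}$, we get
$$D + 4n \ge \frac{2M}{\sqrt{n}} \ge 2k\sqrt{n} - 2\sqrt{n} - 8k.$$
Hence $D \ge 2k\sqrt{n} - 8k - 6n$.
\end{proof}

\subsection{Existence of rainbow independent sets: the term $n$}
\label{sec:linear}

When $k$ is smaller than $\sqrt{n}$, Theorem~\ref{thm:root} does not improve on the bound $k(n-1) + 1$. In this range we gain from the popular vertices. The vertices of $W$ have few colors each, so most of a typical set $I_j$ must consist of popular vertices. These can be added to $T$ at no cost.

\begin{theorem}
\label{thm:linear}
For all $k \ge 16$ and $n \ge 1$, $f(k,n) \le \left(k - 1 + \frac{13}{k-2}\right)(n-1) + 1$.
\end{theorem}

\begin{proof}
Let $\theta = k - 1 + \frac{13}{k-2}$. We use induction on $n$, where the case $n = 1$ is trivial. Let $m = n - 1 \ge 1$, and suppose that there is a negative $(k,n)$-instance with $N > \theta m$ colors.

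First assume that some vertex $v \in I_j$ lies in a clique of size $k+1$. This clique is a connected component, and every listed set has at least $n-1$ vertices outside it. There are $N - 1 > \theta(m-1)$ colors other than $j$. By induction, they yield a rainbow independent set of size $n-1$ outside the clique. Adding $v$ to it gives a contradiction. Hence Brooks' theorem applies, and $I_1 \cup \cdots \cup I_N$ can be partitioned into $k$ independent sets.

We use the notation of Section~\ref{sec:blocks}, and let $P$ be the set of popular vertices. A vertex of $W_b$ has at most $|C_b| - 1 < n$ colors, so $P$ is disjoint from $T$. By Lemma~\ref{lem:popular}, every subset of $T \cup P$ of size $n$ is rainbow. Therefore independent subsets of $T \cup P$ have size at most $m$, and
\begin{equation}
\label{eq:brooks}
N + |P| \le km.
\end{equation}

It remains to show that $P$ is large. As $N > (k-1)m$, Lemma~\ref{lem:span} gives $|C_b| < 2 + 6m/k$ for every $b$. So every vertex of $T$ has fewer than $1 + 6m/k$ colors.

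Let $R$ be a largest rainbow independent set, and assign distinct colors to its vertices. We have $|R| \le m$, so the number $N'$ of unassigned colors satisfies $N' > (k-2)m$. Let $Z$ be the set of vertices that have an unassigned color. By the choice of $R$, every vertex of $Z$ belongs to $R$ or has a neighbor in $R$. Thus $|Z| \le (k+1)m$. As $T$ is a rainbow set of size $N$, it has a distinct representative for every color, and so $|Z \cap T| \ge N'$. It follows that $|Z \setminus T| < 3m$.

Count the pairs $(v,j)$ in which $j$ is an unassigned color and $v \in I_j$. A popular vertex is in at most $N'$ pairs, a vertex of $Z \cap T$ is in at most $1 + 6m/k$ pairs, and any other vertex of $Z$ is in at most $m$ pairs. Hence
$$N'n \le N'|P| + (k+1)m\left(1 + \frac{6m}{k}\right) + 3m^2.$$
Dividing by $N' > (k-2)m$ gives
$$m + 1 \le |P| + 1 + \frac{3 + (9 + 6/k)m}{k-2} \le |P| + 1 + \frac{13m}{k-2}.$$
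So $|P| \ge \left(1 - \frac{13}{k-2}\right)m$. Now~(\ref{eq:brooks}) implies that $N \le \theta m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E = kn - f(k,n)$. Both upper bounds on $E$ are in Theorem~\ref{thm:negative}. Theorem~\ref{thm:root} states that $2k\sqrt{n} \le E + 8k + 6n + 1$, which completes the proof of the second part. For $k \ge 16$, Theorem~\ref{thm:linear} gives $E \ge k - 1 + \frac{n-1}{14} \ge \frac{k+n}{14}$. The last two bounds together imply that $n + k\sqrt{n} = O(E)$, which completes the proof of the first part.
\end{proof}

\section{Discussion}

We did not try to make our counterexamples small. Conjecture~\ref{conj:ABKK} may still hold for $k = 3$, or for $n = 4$. For fixed $k$ and large $n$, our results place $k - f(k,n)/n$ between $1 - O(1/k)$ and an absolute constant, and it would be interesting to find the right constant. Our negative examples contain large induced stars. Hence they have no bearing on the conjectures about rainbow matchings in graphs, as line graphs are claw-free.

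One may hope that far fewer colors suffice if the rainbow set is allowed to be slightly smaller than the listed sets. Let $f_d(k,n)$ be the smallest number of colors that forces a rainbow independent set of size $n - d$ in every $(k,n)$-instance. The general form of the conjecture in~\cite{ABKK} predicts that $f_d(k,n) = \lceil \frac{k+1}{d+2} \rceil (n-d-1) + 1$, which is roughly $\frac{kn}{d+2}$. In fact, no constant amount of slack changes the leading term.

\begin{theorem}
\label{thm:slack}
For every fixed $d \ge 0$, $f_d(k,n) = (1 - o(1))kn$ as $\min\{k,n\} \to \infty$.
\end{theorem}

Thus the general conjecture is off by an unbounded factor. The proof is in Appendix~\ref{sec:slack}.

\appendix

\section{Smaller rainbow sets}
\label{sec:slack}

We modify the selector of Lemma~\ref{lem:construction} so that skipping a layer costs more than $d$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
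Passing to subsets of the listed sets shows that $f_d(k,n) \le f(k, n-d)$. This is at most $kn$ by Theorem~\ref{thm:linear}.

For the lower bound, let $r = d+1$, and fix an integer $g > r$. Let $y = \lceil k/\sqrt{\min\{k,n\}} \rceil$, so that $y \to \infty$, $y = o(k)$ and $k/y \le \sqrt{n}$. Set
$$s = \lceil n/g \rceil, \qquad q = k - r(y+3), \qquad x = \lceil \sqrt{k/y} \rceil, \qquad a = k - 6rgy.$$
Both $q$ and $a$ are $(1 - o(1))k$, and $q \le yx^2$. The number of layers in Lemma~\ref{lem:construction} satisfies
$$h \le 1 + \frac{sk}{a} + 2x + \frac{2sx^2}{a} = (1 + o(1))\frac{n}{g}.$$
For large $k$ and $n$ we can therefore choose integers $s_1, \ldots, s_g$ between $r$ and $s$, with sum $n - rh$.

Build the graph of Lemma~\ref{lem:construction} with these gadget sizes. Then replace every node by $r$ pairwise non-adjacent copies. Each copy keeps the gadget neighbors of its node, and copies of adjacent nodes are adjacent. Gadget vertices now have degree at most $q + r(y+3) = k$, and copies have degree at most $a + 6rgy = k$. In $I(\gamma, \ell)$, replace every node by all its copies. The result is an independent set of size $n$. List it $s_\gamma - r$ times.

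An independent set has at most one vertex in each gadget clique, and at most $r$ vertices in each layer, all of them copies of the same node. These bounds sum to $n$. So an independent set of size $n - d$ meets every layer, and has at least $s_\gamma - d$ vertices in every gadget $\gamma$. By properties (i) and (ii) of the selector, it contains at least $s_\gamma - d = s_\gamma - r + 1$ vertices of some set $C(\gamma, \ell)$. These vertices have only $s_\gamma - r$ colors between them, so the independent set is not rainbow.

The number of colors is $q(n - rh - rg) \ge (1 - r/g - o(1))kn$. As $g$ can be arbitrarily large, the theorem follows.
\end{proof}

\end{document}
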